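\documentclass[pra,amsmath,onecolumn]{revtex4}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ltail}{\lambda^{\mathrm{tail}}}
\newcommand{\ltop}{\lambda^{\mathrm{top}}}

\begin{document}

\title{Exact relations between the source entanglement measures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The source entanglement $E_s^{k\to d}$ of a pure $d\times d$ state is determined by the
volume of the set of $k\times k$ states from which it can be obtained via local operations
and classical communication (LOCC). We determine the physical region of any two of these
measures, for all $d$ and all source dimensions. Its boundary is attained by two explicit
one-parameter families of states and by no other state. For pairs of measures, this proves
a conjecture which Schwaiger and Kraus based on computations for $d\le5$. Moreover, we show
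that in every dimension $d-1$ explicitly given source entanglement measures determine a
pure state up to local unitaries. This number is optimal. Such a characterization was
previously known for $d\le4$.
\end{abstract}
\maketitle

\section{Introduction}

Deterministic LOCC transformations among bipartite pure states are governed by majorization
\cite{Nielsen}. As this is only a partial order, several measures are needed to describe
the entanglement of a single copy. Two questions then arise for any family of measures:
which values can its members take simultaneously, and how many of them are required to
identify a state?

We consider these questions for the source entanglement $E_s$ and its generalizations
$E_s^{k\to d}$, $k\ge d$, which were introduced in \cite{Schw15,Sauer15} and quantify how
hard a state is to obtain via LOCC. Schwaiger and Kraus \cite{SK} studied their physical
region for $d=3,4$, numerically and with Positivstellensatz certificates, and reported the
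same behavior for $d=5$. In each case the boundaries were given by two simple families of
states, and they conjectured that this is a general feature. Furthermore,
$(E_s,E_s^{4\to3})$ characterizes the $3\times3$ states \cite{Sauer15} and
$(E_s,E_s^{5\to4},E_s^{6\to4})$ the $4\times4$ states \cite{SK}. These methods treat one
dimension at a time, and we are not aware of an answer to either question for general $d$.

The same two families are known to bound the joint range of two entropies
\cite{HT,BeSa,Harremoes}. Those proofs use that an entropy is built from a sum
$\sum_if(\lambda_i)$, which is not the case for the source entanglement. Related work
concerns formulas for the volumes of the relevant polytopes \cite{Postnikov} and the
probability that two random states are convertible \cite{Cunden}.

Our main result, Theorem~\ref{region}, gives the exact physical region of
$(E_s^{k\to d},E_s^{l\to d})$ for all $d\le k<l$, together with all states on its boundary.
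Hence, the conjecture of \cite{SK} holds for every two-dimensional projection of any tuple
of source entanglement measures. In Theorem~\ref{complete} we show that any $d-1$ of these
measures whose source dimensions are at least $10\,d\ln d$ apart characterize the state.
One of them may be $E_s$ itself.

The paper is organized as follows. In Sec.~\ref{sec:not} we fix the notation. In
Sec.~\ref{sec:prop} we present the characterization of pure states and study how source
volumes change with the source dimension. In Sec.~\ref{sec:region} we determine the
physical region and discuss examples. Two proofs are given in the appendices.

\section{Notations and Preliminaries}
\label{sec:not}

We identify a pure $d\times d$ state, $d\ge2$, with its sorted Schmidt vector
$\lambda=(\lambda_1\ge\dots\ge\lambda_d)$ and append zeros whenever needed. Let $\Delta_k$
be the simplex of probability vectors with $k$ entries and $P_k$ the uniform probability
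measure on it. We write $s_j(x)$ for the sum of the $j$ largest entries of $x$, with
$s_0=0$. By Nielsen's theorem \cite{Nielsen}, $x$ can be transformed into $\lambda$ via
LOCC iff $x\prec\lambda$, i.e.\ $s_j(x)\le s_j(\lambda)$ for all $j$. The source volume
and the source entanglement are \cite{Sauer15}
\begin{equation}
V_k(\lambda)=P_k(x\prec\lambda),\qquad
E_s^{k\to d}(\lambda)=\frac{1-V_k(\lambda)}{1-V_k(1/d,\dots,1/d)},\qquad k\ge d,
\label{defE}
\end{equation}
with $E_s=E_s^{d\to d}$. The set $\{x\in\Delta_k:x\prec\lambda\}$ is the permutohedron of
$\lambda$, i.e.\ the convex hull of its permutations, and $V_k$ is a polynomial on the set
of sorted vectors \cite{Postnikov,Sauer15}. The permutohedron of a nonconstant vector has
nonempty interior. Hence, for vectors with at most $k$ nonzero entries,
\begin{equation}
\lambda\prec\mu,\ \lambda\ne\mu\quad\Longrightarrow\quad V_k(\lambda)<V_k(\mu).
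\label{strict}
\end{equation}
Volumes within a hyperplane $z_1+\dots+z_n=\sigma$ refer to $dz_1\cdots dz_{n-1}$. Thus,
$\Delta_n$ has volume $1/(n-1)!$, also for $n=1$.

The two families mentioned in the introduction have a flat tail and a flat top,
respectively:
\begin{align}
\ltail(b)&=(1-(d-1)b,\,b,\dots,b), &&0\le b\le1/d,\\
\ltop(a)&=(a,\dots,a,\,1-\lfloor1/a\rfloor a,\,0,\dots,0), &&1/d\le a\le1,
\end{align}
where $a$ occurs $\lfloor1/a\rfloor$ times. Each family is totally ordered by majorization
and joins the product state to the maximally entangled state. By Eq.~\eqref{strict}, each
of them contains exactly one state for any given value of $E_s^{k\to d}$.

It will be convenient to allow for noninteger Schmidt ranks.

\begin{definition}
A \emph{profile} is a continuous, concave, piecewise linear function
$S:[0,\infty)\to[0,1]$ with $S(0)=0$ and $S(t)=1$ for large $t$. Its \emph{rank} is
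$r(S)=\min\{t:S(t)=1\}$. A profile $T\le S$ is a \emph{cut} of $S$ if, for some
$t_0\le r(T)$, it equals $S$ on $[0,t_0]$ and is affine on $[t_0,r(T)]$.
\end{definition}

A profile defines the Schmidt vector $\lambda_S=(S(j)-S(j-1))_{j\ge1}$. Conversely,
interpolating the partial sums of a Schmidt vector linearly gives a profile. We write
$K_S=\{x:s_j(x)\le S(j)\ \forall j\}$ and $V_k(S)=P_k(K_S)$ for all $k\ge1$, so that
$V_k(S)=0$ if $k<r(S)$. Moreover, we set
\begin{equation}
C_r(t)=\min\{1,t/r\},\qquad L_{r,b}(t)=1-b(r-t).
\end{equation}
By concavity, $S\ge C_r$ whenever $r(S)\le r$. Note that a cut $T\ne S$ has the form
$T=\min\{S,L_{r,b}\}$ with $r=r(T)\ge r(S)$ and $0<b\le1/r$.

Finally, $B_n$ denotes the density of a sum of $n$ independent variables that are uniform
on $[0,1]$, where $B_1$ is taken to be the indicator function of $(0,1]$. In
Appendix~\ref{app:spline} we prove the following inequality.

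\begin{lemma}
\label{spline}
For $n\ge1$ and $0<p\le n$ it holds that
$(n+1)B_n(p)B_{n+2}(p+1)\ge(n+2)B_{n+1}(p)B_{n+1}(p+1)$.
\end{lemma}

\section{Properties of the source entanglement}
\label{sec:prop}

In this section we first present complete sets of source entanglement measures. We then
derive the properties of the source volumes that are needed in Sec.~\ref{sec:region}.

\subsection{Operational characterization of pure states}

\begin{theorem}
\label{complete}
Let $d\ge3$ and let $d\le k_1<\dots<k_{d-1}$ be integers with
$k_{n+1}-k_n\ge10\,d\ln d$ for all $n$. Then the values of
$E_s^{k_1\to d},\dots,E_s^{k_{d-1}\to d}$ determine a pure $d\times d$ state up to local
unitaries.
\end{theorem}

The proof can be found in Appendix~\ref{app:complete}. The sorted Schmidt vectors form a
$(d-1)$-dimensional simplex, which these measures therefore map homeomorphically onto their
physical region. By invariance of domain, no set of fewer than $d-1$ continuous measures is
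complete. For the same reason, the boundary of this region consists precisely of the
images of the states with $\lambda_d=0$ or with two equal Schmidt coefficients.

\subsection{Dependence of the source volume on the source dimension}

\subsubsection{A monotonicity property}

Fix a profile $S$ and let $\Omega_n=\{(\sigma,b)\in\mathbb R^2:nb<\sigma<S(n)\}$. On
$\Omega_n$ we define
\begin{equation}
u_n(\sigma,b)=\mathrm{vol}\Big\{z\in[b,\infty)^n:\ \sum_iz_i=\sigma,\
s_i(z)\le S(i)\text{ for }i<n\Big\},
\end{equation}
and we set $u_n=0$ elsewhere. The function $u_n$ is positive on $\Omega_n$, since the
constant vector satisfies all inequalities strictly. As the constraints are jointly convex
in $(z,\sigma,b)$, it is log-concave \cite{Prekopa}. For $n\ge2$, integrating over the
smallest entry of $z$ gives
\begin{equation}
u_n(\sigma,b)=n\int_b^\infty u_{n-1}(\sigma-y,y)\,dy\qquad\text{on }\Omega_n.
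\label{rec}
\end{equation}

\begin{lemma}
\label{mono}
For $n\ge2$, the function $\rho_n(\sigma,b)=u_{n-1}(\sigma-b,b)/u_n(\sigma,b)$ on
$\Omega_n$ is nondecreasing in $b$ and nonincreasing in $\sigma$.
\end{lemma}

\begin{proof}
We have $\rho_n=0$ iff $\sigma-b\ge S(n-1)$. Thus, it suffices to compare points with
$\sigma-b<S(n-1)$. There,
\begin{equation}
\frac1{\rho_n(\sigma,b)}=n\int_0^\infty
\frac{u_{n-1}(\sigma-b-t,b+t)}{u_{n-1}(\sigma-b,b)}\,dt .
\end{equation}
The integrand is nonincreasing in $b$, because $y\mapsto u_{n-1}(\sigma-y,y)$ is
log-concave. We show by induction over $n$ that it is nondecreasing in $\sigma$. It
vanishes for $\sigma\le n(b+t)$. For larger $\sigma$ it is the product of the two positive
factors
\begin{equation}
\frac{u_{n-1}(\sigma-b-t,b+t)}{u_{n-1}(\sigma-b,b+t)}\qquad\text{and}\qquad
\frac{u_{n-1}(\sigma-b,b+t)}{u_{n-1}(\sigma-b,b)}.
\end{equation}
The first is nondecreasing in $\sigma$ by log-concavity. The second equals $1$ for $n=2$.
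For $n>2$ it equals $\exp[-(n-1)\int_b^{b+t}\rho_{n-1}(\sigma-b,y)\,dy]$ by
Eq.~\eqref{rec}, which is nondecreasing in $\sigma$ by the induction assumption.
\end{proof}

\subsubsection{A decomposition of the source set}

Fix a real number $r>1$ and an integer $k\ge r$. For $x\in\Delta_k$ we define
\begin{equation}
\tau(x)=\min_{0\le j<r}\frac{1-s_j(x)}{r-j}\in[0,1/r],
\end{equation}
and we denote by $J(x)$ the minimizing integer $j$, which is almost surely unique. For
integer $r$, the number $r\tau(x)$ is the optimal probability of converting $x$ into the
maximally entangled $r\times r$ state \cite{Vidal}. A cut $T=\min\{S,L_{r,b}\}$ satisfies
\begin{equation}
K_T=K_S\cap\{\tau\ge b\}.
\label{cutset}
\end{equation}
For a profile $S$ with $r(S)\le r$ and for $0<b<1/r$ we define the profile
\begin{equation}
S^b(t)=\min\Big\{1,\frac{S(t)-bt}{1-rb}\Big\}\ \text{ for }t\le r,\qquad
S^b(t)=1\ \text{ for }t\ge r.
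\end{equation}
Furthermore, we write $H_k(j)=B_{k-j}(r-j)/(k-j)!$.

\begin{lemma}
\label{decomp}
Let $r(S)\le r\le k$. The event $J=0$ is contained in $K_S$, has $\tau=1/r$, and has
probability $k!(k-1)!H_k(0)r^{1-k}$. For $1\le j<r$ and $0<b<1/r$,
\begin{equation}
P_k(K_S,\,J=j,\,\tau\in db)=k!(k-1)!\,H_k(j)\,\frac{r-j}{j!}\,b^{k-j-1}w_j(b)\,db,
\label{density}
\end{equation}
where $w_j(b)=u_j(L_{r,b}(j),b)$. For all but finitely many $b$,
\begin{equation}
w_j(b)=\frac{(1-rb)^{j-1}}{(j-1)!}\,V_j(S^b).
\label{wV}
\end{equation}
\end{lemma}

\begin{proof}
The event $J=0$ means that all entries are at most $1/r$. This is the set
$K_{C_r}\subseteq K_S$, and its volume is $r^{1-k}B_k(r)$.

Let $j\ge1$ and $L=L_{r,b}$. We have $J=j$ and $\tau=b$ iff $s_i(x)\le L(i)$ for all $i$,
with equality for $i=j$. As $s_i(x)$ is concave in $i$, this holds iff $j$ entries are at
least $b$ and sum to $L(j)$, while the remaining entries lie in $[0,b]$ and sum to $(r-j)b$.

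For such an $x$, membership in $K_S$ depends only on the $j$ large entries. Indeed, if
$L(j)=s_j(x)\le S(j)$, then $L(r)=S(r)=1$ and the concavity of $S$ imply
$s_i(x)\le L(i)\le S(i)$ for $j<i<r$. The constraints with $i\ge r$ are void. Hence, the
admissible large entries have volume $w_j(b)$, except possibly for the single value of $b$
with $L(j)=S(j)$. Writing them as $b+(1-rb)\xi_i$ with $\xi\in\Delta_j$ turns their
constraints into $\xi\in K_{S^b}$, which gives Eq.~\eqref{wV}.

The small entries have volume $b^{k-j-1}B_{k-j}(r-j)$, and their sum has the differential
$(r-j)\,db$. Multiplying by the $\binom kj$ choices of positions and by the normalization
$(k-1)!$ gives Eq.~\eqref{density}.
\end{proof}

The point of Lemma~\ref{decomp} is that $k$ and $S$ occur in separate factors. Note that
$H_{k+1}(j)>0$ for $0\le j<r$. Thus, for every profile of rank at most $r$,
\begin{equation}
V_k(S)=\int_{K_S}\Lambda\,dP_{k+1},\qquad
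\Lambda=\frac{\theta(J)}{k(k+1)\,\tau},\qquad\theta(j)=\frac{H_k(j)}{H_{k+1}(j)}.
\label{LR}
\end{equation}
Lemma~\ref{spline} with $n=k-j-1$ and $p=r-j-1$ states that $\theta(j)\le\theta(j+1)$ for
$0\le j<r-1$. Let $\bar\Lambda(b)$ denote the conditional expectation of $\Lambda$ under
$P_{k+1}$, given $K_S$ and $\tau=b$, as computed from Lemma~\ref{decomp}.

\begin{lemma}
\label{MLR}
The function $\bar\Lambda$ is defined on an interval with right endpoint $1/r$ (included)
and is strictly decreasing.
\end{lemma}

\begin{proof}
For $b<1/r$ we have $w_j(b)>0$ iff $L_{r,b}(j)<S(j)$. This condition remains true if $b$
is increased and, by concavity, if $j$ is increased within $j<r$. Hence, $\bar\Lambda$ is
defined at $1/r$ and wherever $w_{j_*}(b)>0$, with $j_*=\lceil r\rceil-1$, and these points
form an interval.

For $b<1/r$, the conditional distribution of $J$ is proportional to
$\omega_j(b)=H_{k+1}(j)(r-j)b^{-j}w_j(b)/j!$. Up to a positive constant,
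\begin{equation}
\frac{\omega_j(b)}{\omega_{j+1}(b)}\propto b\,\rho_{j+1}\big(1-(r-j-1)b,\ b\big),
\qquad1\le j<j_*.
\end{equation}
This is nondecreasing in $b$ by Lemma~\ref{mono}: we first decrease the first argument and
then increase the second, which stays within $\Omega_{j+1}$. Thus, for $b<b'$ the
likelihood ratio $\omega_j(b)/\omega_j(b')$ is nondecreasing in $j$, so that $J$ is
stochastically larger at $b$ than at $b'$. The same is true for $b'=1/r$, where $J=0$.

As $\theta$ is nondecreasing, the conditional mean of $\theta(J)$ is nonincreasing in $b$.
It is positive for $b<1/r$, because $0<r-j_*\le1$ implies $\theta(j_*)>0$. The factor
$1/\tau$ in $\Lambda$ makes the decrease strict.
\end{proof}

\begin{lemma}
\label{fraction}
If $U$ is obtained from $S$ by finitely many cuts, then $V_j(U)/V_j(S)$ is nondecreasing
in $j$ on the set of all $j\ge1$ with $V_j(S)>0$.
\end{lemma}

\begin{proof}
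Let first $U\ne S$ be a single cut, $U=\min\{S,L_{r,b}\}$ with $r=r(U)$. If $r\le1$, all
volumes equal $1$, and if $j<r$, then $V_j(U)=0$. Otherwise we use Eqs.~\eqref{cutset} and
\eqref{LR} with $k=j$. The ratio $V_j(S)/V_{j+1}(S)$ is the mean of $\bar\Lambda(\tau)$ on
$K_S$, whereas $V_j(U)/V_{j+1}(U)$ is its mean on $K_S\cap\{\tau\ge b\}$. By
Lemma~\ref{MLR} the latter is not larger, which is the claim. For several cuts there is
nothing to show if $V_j(U)=0$. Otherwise all intermediate volumes are positive and we
multiply the inequalities.
\end{proof}

\section{Physical region of $E_s$ and its generalizations}
\label{sec:region}

In this section we determine the possible values of two source entanglement measures and
give the boundary curves explicitly.

\subsection{Relation between two source entanglement measures}

\begin{theorem}
\label{region}
Let $2\le d\le k<l$ and let $\lambda$ be a pure $d\times d$ state. Let $\ltail$ and
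$\ltop$ be the members of the two families that have the same value of $E_s^{k\to d}$ as
$\lambda$. Then
\begin{equation}
E_s^{l\to d}(\ltail)\le E_s^{l\to d}(\lambda)\le E_s^{l\to d}(\ltop).
\end{equation}
Equality holds on the left only for $\lambda=\ltail$ and on the right only for
$\lambda=\ltop$. Every value in between is attained by a state with the same value of
$E_s^{k\to d}$.
\end{theorem}

Note that the extremal states do not depend on $l$. Both bounds follow from the next
lemma. The last step of its proof is the classical Neyman--Pearson argument for monotone
likelihood ratios \cite{Lehmann}.

\begin{lemma}
\label{compare}
Let $T\ne S$ be a cut of $S$ and let $U$ be obtained from $S$ by finitely many cuts.
Assume that $r(U)\le r(T)\le k$ and $\lambda_U\ne\lambda_T$. If $V_k(U)\le V_k(T)$, then
$V_l(U)<V_l(T)$ for all $l>k$.
\end{lemma}

\begin{proof}
By iteration it suffices to treat $l=k+1$. Write $T=\min\{S,L_{r,b_0}\}$ with $r=r(T)$,
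where $r>1$ because $\lambda_U\ne\lambda_T$. Let $\nu$ be the measure
$\nu(db)=P_{k+1}(K_S,\tau\in db)$ and let $\pi(b)=P_{k+1}(K_U\,|\,K_S,\tau=b)$.

We first note that, among profiles of rank at most $r$, the map $W\mapsto W^b$ sends cuts
to cuts. Indeed, it preserves the order of two profiles and their agreement on $[0,t_0]$.
Moreover, $r(W^b)\le r(W)$, and on $[0,r(W^b)]$ the profile $W^b$ is affine wherever $W$
is. Hence, $U^b$ is obtained from $S^b$ by finitely many cuts. By Lemmas~\ref{decomp} and
\ref{fraction},
\begin{equation}
P_{k+1}(K_U\,|\,K_S,J=j,\tau=b)=\frac{V_j(U^b)}{V_j(S^b)}
\end{equation}
is nondecreasing in $j$ for almost all $b<1/r$. For fixed $\tau$, also $\Lambda$ is
nondecreasing in $J$, and at $\tau=1/r$ the index $J$ is constant. Two nondecreasing
functions of $J$ have nonnegative covariance. Thus, Eqs.~\eqref{LR} and \eqref{cutset} give
\begin{equation}
V_k(U)\ge\int\bar\Lambda\,\pi\,d\nu,\qquad V_k(T)=\int\bar\Lambda\,\chi\,d\nu,
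\end{equation}
where $\chi$ is the indicator function of $b\ge b_0$. Moreover, $V_{k+1}(U)=\int\pi\,d\nu$
and $V_{k+1}(T)=\int\chi\,d\nu$.

Suppose now that $V_{k+1}(U)\ge V_{k+1}(T)$. By Eq.~\eqref{strict}, $K_U$ is then not
contained in $K_T$. Both are closed convex sets with nonempty interior in $\Delta_{k+1}$,
so that $\int_{b<b_0}\pi\,d\nu=P_{k+1}(K_U\setminus K_T)>0$. In particular,
$c=\bar\Lambda(b_0)\ge0$ is defined. By Lemma~\ref{MLR}, the product
$(\bar\Lambda-c)(\pi-\chi)$ is nonnegative, and it is positive where $b<b_0$ and
$\pi(b)>0$. Therefore,
\begin{equation}
V_k(U)-V_k(T)\ge\int\bar\Lambda\,(\pi-\chi)\,d\nu>c\,[V_{k+1}(U)-V_{k+1}(T)]\ge0,
\end{equation}
which contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{region}]
By Eq.~\eqref{strict} we may assume that $\lambda$ is neither a product state nor maximally
entangled. We have to show that $V_l(\ltop)\le V_l(\lambda)\le V_l(\ltail)$.

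\emph{The flat tail.} Let $\ltail=\ltail(b_0)$, $S=C_1$ and $T=\min\{C_1,L_{d,b_0}\}$.
Then $T$ is a cut of $S$ of rank $d$, and $\lambda_T=\ltail$. The profile $U$ of $\lambda$
has rank at most $d$. It is obtained from $C_1$ by cutting successively with its linear
pieces, in the order of decreasing slope. Lemma~\ref{compare} gives
$V_l(\lambda)<V_l(\ltail)$ unless $\lambda=\ltail$.

\emph{The flat top.} Let $T$ be a profile of rank $r\le d$ with $m\ge2$ linear pieces on
$[0,r]$. We remove its last piece and prolong the preceding one until it reaches the value
$1$. This gives a profile $S$ with $m-1$ pieces, of which $T\neq S$ is a cut. Let $t_*$ be
the left endpoint of the last piece of $S$. For $0\le t\le t_*$ and $r(S)\le r'\le r$, let
$U_{t,r'}$ be obtained by replacing $S$ on $[t,r']$ by its chord. This is a cut of $S$ with
rank $r'$ and at most $m-1$ pieces.

Since $U_{t_*,r(S)}=S\ge T\ge C_r=U_{0,r}$, there exists by continuity some $U=U_{t,r'}$
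with $V_k(U)=V_k(T)$. By Lemma~\ref{compare}, either $\lambda_U=\lambda_T$ or
$V_l(U)<V_l(T)$. We start with the profile of $\lambda$ and repeat this step until a single
piece is left. The resulting profile $C_{r'}$, $r'\le d$, describes a state with a flat top
and with the same $V_k$ as $\lambda$, that is, $\ltop$. Hence, $V_l(\ltop)<V_l(\lambda)$
unless $\lambda=\ltop$.

\emph{Intermediate values.} Let $\mu_t=(1-t)\ltail+t\ltop$ for $0\le t\le1$. As the $s_j$
are convex, and linear on sorted vectors, the permutohedron of $\mu_t$ contains the
corresponding Minkowski combination of the permutohedra of $\ltail$ and $\ltop$. The
Brunn--Minkowski inequality gives $V_k(\mu_t)\ge V_k(\lambda)$. By Eq.~\eqref{strict}, the
segment from the maximally entangled state to $\mu_t$ contains exactly one state with
$V_k=V_k(\lambda)$, and this state depends continuously on $t$. We obtain a path from
$\ltail$ to $\ltop$ on which $V_k$ is constant and $V_l$ takes all intermediate values.
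\end{proof}

\subsection{Explicit boundaries}

Applying Lemma~\ref{decomp} with $r=1/a$, and with $r=d$ and $S=C_1$, we obtain
\begin{align}
V_k(\ltop(a))&=(k-1)!\,a^{k-1}B_k(1/a)=\sum_{0\le i<1/a}(-1)^i\binom ki(1-ia)^{k-1},
\label{topcurve}\\
V_k(\ltail(b))&=1-\sum_{j=1}^{d-1}\binom kj\frac{(k-1)!}{(j-1)!}(d-j)B_{k-j}(d-j)
\int_0^b y^{k-j-1}(1-yd)^{j-1}\,\mathrm dy.
\label{tailcurve}
\end{align}
Together with Eq.~\eqref{defE}, these expressions parametrize the two boundary curves.

\subsubsection{Bipartite $3\times3$ states}

The lower boundary is given by $E_s=1-(1-3b)^2$ and
$E_s^{4\to3}=\frac{27}{13}(9b^2-14b^3)$. For $a\ge1/2$ the upper boundary is given by
$E_s=3(1-a)^2$ and $E_s^{4\to3}=\frac{54}{13}(1-a)^3$. For $E_s=0.4$ the range of
$E_s^{4\to3}$ is thus approximately $[0.093,\,0.202]$, in agreement with the values $0.09$
and $0.2$ reported in \cite{SK}.

\subsubsection{Large dimensions}

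Let $k=d$ and $l=d+1$. We have $E_s(\ltail(b))=1-(1-bd)^{d-1}$. The expansion of the volume
of a permutohedron in mixed Eulerian numbers, together with
$A_{i,0,\dots,0,d-i}=\binom di$ \cite[Sec.~16]{Postnikov}, gives
\begin{equation}
V_{d+1}(\ltail(b))=\sum_{i=0}^d\binom di^2b^i(1-bd)^{d-i}.
\end{equation}
In particular, the denominator in Eq.~\eqref{defE} is $1-d^{-d}$. Fix $E_s=1-e^{-\zeta}$
with $\zeta>0$ and let $d\to\infty$. Then $bd^2\to\zeta$, and the sum tends to
$e^{-\zeta}\sum_i\zeta^i/(i!)^2$ by dominated convergence. For the flat top we use that
$k\max_ix_i-\ln k$ converges under $P_k$ to the Gumbel distribution \cite{Darling}. It
follows that $ad-\ln d\to-\ln\zeta$, and hence $V_{d+1}(\ltop)\to e^{-\zeta}$. Thus, the
range of $E_s^{d+1\to d}$ converges to the interval
\begin{equation}
\Big[\,1-(1-E_s)\,I_0\big(2\sqrt{-\ln(1-E_s)}\big),\ E_s\,\Big],
\end{equation}
where $I_0$ is the modified Bessel function. For $E_s=0.4$ this is approximately
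$[0.052,\,0.4]$. The confinement of the physical region that was observed in \cite{SK}
therefore persists as $d\to\infty$, although the limiting interval is wider than that for
$d=3$ in this example.

\section{Conclusion}

We determined the physical region of any two source entanglement measures of bipartite pure
states in every dimension. Given $E_s^{k\to d}$, all measures with a larger source
dimension are minimized exactly by the state with a flat tail and maximized exactly by the
state with a flat top. Moreover, we showed that $d-1$ of these measures, among which $E_s$
can be chosen, characterize the state.

Theorem~\ref{complete} requires gaps between the source dimensions, whereas
Theorem~\ref{region} does not. We have not decided whether the consecutive measures with
$k=d,\dots,2d-2$ are complete for $d\ge5$. It would also be interesting to determine the
joint region of the source and the accessible entanglement, whose boundary is known to
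involve other states \cite{SK}.

\appendix

\section{Proof of Lemma~\ref{spline}}
\label{app:spline}

The cardinal B-spline $B_n$ is symmetric about $n/2$ and unimodal, and it satisfies
\cite{Schoenberg}
\begin{equation}
nB_{n+1}(x)=xB_n(x)+(n+1-x)B_n(x-1).
\label{Brec}
\end{equation}
By left continuity we may assume that $p$ is not an integer. Let $\delta\in(0,1)$ be its
fractional part and let $q=n-p$.

The Euler--Frobenius polynomial $Q_n(z)=\sum_{i=0}^{n-1}B_n(i+\delta)z^i$ has $n-1$
distinct negative roots. This is classical (see e.g.\ \cite{Janson}), and we recall the
argument. The function $f_n(z)=|z|^\delta Q_n(z)/(1-z)^n$ on $z<0$ tends to zero at $0$ and
at $-\infty$, and Eq.~\eqref{Brec} reads $nf_{n+1}=zf_n'$. The claim follows by induction
from Rolle's theorem.

Let $\gamma=B_n(p)>0$, $\gamma_\pm=B_n(p\pm1)$ and $i=\lfloor p\rfloor$. For
$1\le i\le n-2$, Newton's inequality for $Q_n$ gives
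$\gamma^2\ge(1+\frac1i)(1+\frac1{n-1-i})\gamma_-\gamma_+$. For the other values of $i$ we
have $\gamma_-\gamma_+=0$. Since $i\le p$ and $n-1-i\le q$, the numbers
$\alpha=(q+1)\gamma_-/\gamma$ and $\beta=(p+1)\gamma_+/\gamma$ satisfy
\begin{equation}
\alpha\beta\le pq.
\label{newton}
\end{equation}
By Eq.~\eqref{Brec},
\begin{gather*}
nB_{n+1}(p)=\gamma(p+\alpha),\qquad nB_{n+1}(p+1)=\gamma(q+\beta),\\
(n+1)B_{n+2}(p+1)=(p+1)B_{n+1}(p+1)+(q+1)B_{n+1}(p).
\end{gather*}
Hence, the lemma is equivalent to
\begin{equation}
\frac{p+1}{p+\alpha}+\frac{q+1}{q+\beta}\ge1+\frac2{p+q}.
\label{goal}
\end{equation}
By symmetry we may assume $p\le q$. Then $\gamma_-\le\gamma_+$, and Eq.~\eqref{newton}
gives $\alpha^2\le\frac{q+1}{p+1}pq\le q^2$. Moreover, Eq.~\eqref{newton} is equivalent to
$\frac1{q+\beta}\ge\frac{\alpha}{q(p+\alpha)}$. Thus, the left-hand side of
Eq.~\eqref{goal} is at least
\begin{equation}
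1+\frac{q+\alpha}{q(p+\alpha)}
=1+\frac2{p+q}+\frac{(q-p)(q-\alpha)}{q(p+\alpha)(p+q)}\ge1+\frac2{p+q},
\end{equation}
which completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{complete}}
\label{app:complete}

The idea is to write the difference of two source volumes as a signed sum of at most $d-1$
terms that decay at different rates in $k$.

\emph{Derivatives.} Let $y_j(\lambda)=1-s_j(\lambda)$. As $\lambda$ is sorted,
$y_{j+1}\le(1-1/d)y_j$. We use $s_1,\dots,s_{d-1}$ as coordinates. If the Schmidt
coefficients are positive and distinct, increasing $s_j$ moves $\binom kj$ facets of the
permutohedron. Each of them is the product of the permutohedra of
$(\lambda_1,\dots,\lambda_j)$ and of the remaining $k-j$ entries. Therefore,
\begin{equation}
\frac{1}{k!(k-1)!}\frac{\partial V_k}{\partial s_j}=c_j\,g_k(j,y_j)\,\phi_{k,j},\qquad
g_k(j,y)=\frac{y^{k-j-1}}{(k-j)!\,(k-j-1)!}.
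\label{deriv}
\end{equation}
Here $j!\,c_j$ is the volume of the first permutohedron, which does not depend on $k$, and
$\phi_{k,j}=V_{k-j}\big((\lambda_{j+1},\dots,\lambda_d)/y_j\big)\le1$. By continuity,
Eq.~\eqref{deriv} holds for all sorted vectors with $y_j>0$. Note that $\phi_{k,d-1}=1$.

For $h\ge10\,d\ln d$ we have
\begin{equation}
(h+1)^2e^{-h/d}<\frac1{4d^2},
\label{gap}
\end{equation}
because the left-hand side decreases in this range and $20\,d\ln d+2<d^4$ for $d\ge3$. A
vector in $\Delta_n$ whose entries are at most $1/d$ is majorized by every probability
vector with at most $d$ nonzero entries. The union bound thus gives
$1-\phi_{k,j}\le n(1-1/d)^{n-1}$ with $n=k-j$. By Eq.~\eqref{gap} with $h=n-1$, we obtain
$\phi_{k,j}\ge1/2$ for $k\ge k_2$.

\emph{Blocks.} Let $\lambda\ne\mu$. Let $I_1<\dots<I_m$ be the maximal intervals of indices
on which $s_j(\lambda)-s_j(\mu)$ has a constant nonzero sign, so that $1\le m\le d-1$. We
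start from the concave sequence $\min\{s_j(\lambda),s_j(\mu)\}$. Raising it on the blocks
with $s_j(\lambda)>s_j(\mu)$, one block at a time and along straight segments, leads to
$\lambda$. Doing the same on the other blocks leads to $\mu$.

Every sequence reached at the end of a segment is concave. Indeed, at each index it agrees
with one of the concave sequences $s(\lambda)$, $s(\mu)$ and does not exceed that sequence
at the two neighboring indices. Hence, all segments consist of sorted vectors. Integrating
Eq.~\eqref{deriv} gives
\begin{equation}
\frac{V_k(\lambda)-V_k(\mu)}{k!(k-1)!}=\sum_{i=1}^m\pm D_i(k),\qquad
D_i(k)=\int g_k(j,y_j)\,\phi_{k,j}\,d\nu_i .
\label{sum}
\end{equation}
The positive measure $\nu_i$ sums over $j\in I_i$ and integrates $c_j\,ds_j$ along the
segment belonging to $I_i$. It does not depend on $k$. Let $G_i(k)=\int g_k(j,y_j)\,d\nu_i$.
Then $0<D_i(k)\le G_i(k)$ for $k\ge d$, where we used Eq.~\eqref{strict}, and
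$D_i(k)\ge G_i(k)/2$ for $k\ge k_2$.

\emph{Separation.} Let $(j,y)$ and $(j',y')$ be arguments of $g_k$ that occur for blocks
$i<i'$. We claim that $y'\le(1-1/d)^{j'-j}y$. Assume w.l.o.g.\ that $s(\lambda)>s(\mu)$ on
$I_i$, and let $e=1+\max I_i$. Then $y\ge y_j(\lambda)$ and $y_e(\mu)\le y_e(\lambda)$, so
that
\begin{equation}
y'\le\max\{y_{j'}(\lambda),y_{j'}(\mu)\}\le(1-1/d)^{j'-e}y_e(\lambda)\le(1-1/d)^{j'-j}y.
\end{equation}
For $k\ge d$ and $l=k+h$ with $h\ge10\,d\ln d$ it follows that
\begin{equation}
\frac{g_l(j',y')\,g_k(j,y)}{g_k(j',y')\,g_l(j,y)}
=\Big(\frac{y'}y\Big)^h\prod_{n=j}^{j'-1}\frac{(l-n)(l-n-1)}{(k-n)(k-n-1)}
\le\big[(h+1)^2\exp(-h/d)\big]^{j'-j}.
\end{equation}
Using Eq.~\eqref{gap} and integrating over both blocks, we obtain
\begin{equation}
\frac{G_{i'}(k_{n+1})}{G_i(k_{n+1})}<\frac1{4d^2}\,\frac{G_{i'}(k_n)}{G_i(k_n)}
\qquad\text{for }i<i',\ 1\le n\le d-2.
\label{sep}
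\end{equation}

\emph{Counting.} Suppose that the sum in Eq.~\eqref{sum} vanishes for
$k=k_1,\dots,k_{d-1}$. For $2\le n\le d-1$, let $M_n$ be the set of all $i$ with
$G_i(k_n)\ge\frac1{2d}\max_{i'}G_{i'}(k_n)$. The term with the largest $G_i$ has
$D_i\ge G_i/2$ and must be canceled by at most $d-2$ other terms. Thus, $M_n$ has at least
two elements. By Eq.~\eqref{sep}, no element of $M_{n+1}$ is larger than an element of
$M_n$. Hence, $\max M_{n+1}\le\max M_n-1$, and $\max M_{d-1}\ge2$ implies
$\max M_2\ge d-1$.

It follows that $m=d-1$, that $I_m=\{d-1\}$ and that $m\in M_2$. Eq.~\eqref{sep} with $n=1$
now gives $G_i(k_1)<G_m(k_1)/(2d)$ for all $i<m$. However, $D_m=G_m$, because
$\phi_{k,d-1}=1$. Therefore, $\sum_{i<m}D_i(k_1)<D_m(k_1)$, and the sum in Eq.~\eqref{sum}
does not vanish for $k=k_1$. This contradiction proves the theorem.\hfill$\square$

\end{document}
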